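\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\supp{supp}
\newcommand\dd{\partial}
\newcommand\grad{\nabla}
\newcommand\R{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Optimality of the double exponential bound]{Optimality of the double exponential bound for Navier-Stokes type inequalities in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution of the three-dimensional Navier-Stokes equations is known to be controlled by a double exponential of its critical norm $\|r^{1-3/q}u\|_{L_t^\infty L_x^q}$, $3\le q<\infty$. We show that this bound follows from three pointwise inequalities alone, and that it is their best possible consequence. They are a quadratic bound on the stress, the local energy inequality with a cubic flux, and the differential inequality for the vorticity. We construct a divergence-free field with Schwartz data that satisfies all three, has an exact local energy balance, and blows up while its critical norms grow no faster than a power of $\log\log\frac1{T_*-t}$. Along a sequence of times they grow as slowly as one wishes. This field does not solve the Navier-Stokes equations. It shows that neither exponential can be removed without using more of their structure.
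\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Navier-Stokes equations on $\R^3$,
\begin{equation}\label{NS}
\dd_tu+u\cdot\grad u+\grad p=\Delta u,\qquad\div u=0,
\end{equation}
and the speed at which a scale-invariant norm must grow when a solution becomes singular. We use the norms
\[
\|f\|_{X^q}:=\|r^{1-\frac3q}f\|_{L^q(\R^3)},\qquad r=\sqrt{x_1^2+x_2^2},\qquad3\le q<\infty,
\]
so that $X^3=L^3$. The critical bound we study is
\begin{equation}\label{critical}
\sup_t\|u(t)\|_{X^q}\le A,\qquad A\ge2.
\end{equation}

Escauriaza, Seregin, and \v Sver\'ak \cite{ess} proved that \eqref{critical} with $q=3$ prevents blowup. Seregin \cite{seregin} showed that $\|u(t)\|_{L^3}$ in fact tends to infinity at a blowup time. The first effective version is due to Tao \cite{tao}, who bounded $t^{1/2}\|u(t)\|_{L^\infty}$ by $\exp\exp\exp(A^{O(1)})$. Palasek \cite{palasek} removed one exponential when $q>3$, and when $q=3$ and $u$ is axisymmetric. See \cite{bp,op} for related bounds involving the weak $L^3$ norm. Recently Liu and Meng \cite{lm} reached $\exp\exp(A^{O(1)})$ for $q=3$ without symmetry.

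The two remaining exponentials have different origins. A concentration at one scale leaves behind a piece of the critical norm, but Carleman inequalities guarantee only a piece of size $\exp(-A^{O(1)})$. Hence up to $\exp(A^{O(1)})$ dyadic scales can be active before the norm is exhausted, and the smallest of these is doubly exponentially small. The passage from the number of scales to the smallest scale is not expected to be wasteful. Indeed, a singularity with $|u|\lesssim(|x|+\sqrt{T_*-t})^{-1}$ has $\|u(t)\|_{L^3}^3\lesssim\log\frac1{T_*-t}$, and Alp\"oge and Buckmaster have announced a discretely self-similar Type I singularity (see the account in \cite{lr}). So the natural question is whether the other exponential is an artifact. Another, raised in \cite{tao}, is whether Seregin's theorem has a quantitative form.

We do not settle these questions for \eqref{NS} itself. We settle them for the differential inequalities that underlie the results above. As in \cite{tao}, a pair $(u,p)$ is \emph{classical} if it is smooth and all of its derivatives lie in $L_t^\infty L_x^2$ on compact time intervals. We call a classical pair with $\div u=0$ an \emph{admissible flow} if there are a smooth matrix field $F$ and a smooth vector field $J$ such that, with $\omega=\curl u$,
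\begin{gather}
\dd_tu-\Delta u+\grad p=\div F,\qquad|F|\le|u|^2,\label{stress}\\
u\cdot\div F\le\div J,\qquad|J|\le|u|^3,\label{flux}\\
|\dd_t\omega-\Delta\omega|\le|u||\grad\omega|+|\grad u||\omega|.\label{vort}
\end{gather}
Every classical solution of \eqref{NS} is admissible, with $F=-u\otimes u$ and $J=-\frac12|u|^2u$. We say that $u$ \emph{blows up} at $T_*<\infty$ if $\|u(t)\|_{L^\infty}$ is unbounded as $t\uparrow T_*$.

\begin{theorem}\label{regtheorem}
Let $3\le q<\infty$. An admissible flow on $[0,T]$ that satisfies \eqref{critical} obeys
\[
|\grad^ju(t,x)|\le\exp\exp(A^{O(1)})\,t^{-\frac{j+1}2},\qquad j=0,1,2.
\]
Conversely, for every sufficiently large $A$ there is an admissible flow on some $[0,T]$ that satisfies \eqref{critical} and
\[
\|u(T)\|_{L^\infty}\ge\exp\exp(A^{1/100})\,T^{-\frac12}.
\]
\end{theorem}

\begin{theorem}\label{blowuptheorem}
\textup{(i)} Let $3\le q<\infty$. There is $c=c(q)>0$ such that every admissible flow that blows up at $T_*$ satisfies
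\[
\limsup_{t\uparrow T_*}\frac{\|u(t)\|_{X^q}}{(\log\log\frac1{T_*-t})^c}=\infty.
\]
\textup{(ii)} Let $h$ be a positive function with $h(\tau)\to\infty$ as $\tau\downarrow0$. There is an admissible flow with Schwartz initial data that blows up at a time $T_*$ and satisfies, for every $3\le q<\infty$,
\[
\limsup_{t\uparrow T_*}\frac{\|u(t)\|_{X^q}}{(\log\log\frac1{T_*-t})^{86}}<\infty,\qquad\liminf_{t\uparrow T_*}\frac{\|u(t)\|_{X^q}}{h(T_*-t)}=0.
\]
For this flow $u\cdot\div F=\div J$ and $|\div F|\le|u||\grad u|$. As $t\uparrow T_*$ it converges in $L^2$ to a field that lies in every $X^q$.
\end{theorem}

The main new statements are the converse in Theorem \ref{regtheorem} and Theorem \ref{blowuptheorem}(ii). For solutions of \eqref{NS}, the other halves are the results of \cite{palasek,lm}. What we add there is that \eqref{stress}--\eqref{vort} suffice to prove them. Together the two halves show that an improvement to a single exponential, or any blowup rate valid at all times, must use a property of \eqref{NS} that does not follow from these inequalities.

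\begin{remark}
Multiplying $u$ by a constant changes the constants in \eqref{stress}--\eqref{vort} by a common factor. So the theorems hold, with adjusted implied constants, when the right-hand sides of the three bounds are multiplied by any fixed positive number. The exponents $86$ and $1/100$ have no significance.
\end{remark}

Results of this type have several precedents. Scheffer \cite{scheffer} built singular solutions of the local energy inequality. Meshkov \cite{meshkov} showed that Carleman estimates are sharp for elliptic differential inequalities; see \cite{kx} for a recent parabolic result of this kind. Tao \cite{taoavg} proved blowup for an averaged equation with the energy identity. Scheffer's examples have compact support and Tao's equation is nonlocal, so neither retains the unique continuation that comes from \eqref{vort}. Our example has to respect unique continuation and the energy balance at once.

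Let us describe how it does so. Where $u$ and $\omega$ are large and nonvanishing, the inequalities allow us to steer the flow almost freely. Where they are small, the flow must essentially solve the heat equation. A collapsing flow therefore cannot erase what it leaves behind, and it has to let viscosity do the work. Fix a large $K$. We maintain, in a shrinking ball, a shear wave whose wavelength is about $\sqrt{(T_*-t)/K}$. We call it the \emph{carrier}. The part of the carrier that exits the ball evolves freely and is damped by a factor $e^{-cK}$ before time $T_*$. Sustaining the carrier costs energy. This is supplied by a slowly varying jet, the \emph{reservoir}, which sits inside the ball and never exits it. At any moment the ball holds an amount $K^{O(1)}$ of critical norm, while each completed scale leaves only $e^{-cK}$. Thus $e^{cK}$ scales can be traversed at polynomial cost. One topological point needs care. A circularly polarized wave cannot change its frequency without passing through zero, where we could not steer it. We use waves of winding number zero instead.

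Sections \ref{estimates} and \ref{carleman} contain the estimates for the upper bounds. They follow the scheme of \cite{tao}. The idea of ordering the concentration points along one coordinate, with a margin in time, is that of Liu and Meng \cite{lm}, who use it to find a regular slab. We use it to find a regular half-space. The construction is in Section \ref{construction}, which is independent of Sections \ref{estimates} and \ref{carleman}. Section \ref{theorems} proves the theorems.

\section{Preliminaries}

\subsection{Notation}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ depending only on $q$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Since $A$ may be increased, we assume it exceeds any given such constant. Tensors carry the Euclidean norm. For $z=(t,x)$ we put $Q_\rho(z)=[t-\rho^2,t]\times B(x,\rho)$. Admissibility and \eqref{critical} are both preserved by the scaling $u\mapsto\rho u(\rho^2t,\rho x)$.

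\subsection{Weighted estimates and the pressure}

For a ball $B$ of radius $\rho$ and $0\le\kappa<2$ we have $\int_Br^{-\kappa}\lesssim_\kappa\rho^{3-\kappa}$. H\"older's inequality with $\kappa=2(q-3)/(q-2)$ gives
\begin{equation}\label{morrey}
\rho^{-1}\int_B|f|^2\lesssim\Big(\int_Br^{q-3}|f|^q\Big)^{2/q}\le\|f\|_{X^q}^2.
\end{equation}
The weight $r^{q-3}$ is a Muckenhoupt $A_q$ weight, so the maximal function is bounded on $X^q$. Hence
\begin{equation}\label{heat}
\|e^{\tau\Delta}f\|_{X^q}+\tau^{1/2}\|\grad e^{\tau\Delta}f\|_{X^q}\lesssim\|f\|_{X^q}.
\end{equation}

Let $u$ be admissible and satisfy \eqref{critical}. Then $p=\Delta^{-1}\div\div F$. Given $B=B(x,\rho)$, split $p=p_B+p^B$ with $p_B=\Delta^{-1}\div\div(1_BF)$. The function $p^B$ is harmonic in $B$. By the Calder\'on-Zygmund inequality and \eqref{morrey}, for $1<m<\infty$,
\begin{equation}\label{pressure}
\|p_B\|_{L^m}\lesssim_m\|u\|_{L^{2m}(B)}^2,\qquad|\grad p^B|\lesssim A^2\rho^{-3}\quad\text{on }B(x,\rho/2).
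\end{equation}
Duhamel's formula and the standard bound on the Oseen kernel give, for $s<t$,
\begin{equation}\label{duhamel}
|u(t,x)|\lesssim|e^{(t-s)\Delta}u(s)|(x)+\int_s^t\!\int\frac{|u(t',y)|^2}{(|x-y|+\sqrt{t-t'})^4}\,dy\,dt'.
\end{equation}
Finally, \eqref{stress} and \eqref{flux} give the local energy inequality
\begin{equation}\label{lei}
(\dd_t-\Delta)\tfrac12|u|^2+|\grad u|^2\le\div(J-pu).
\end{equation}

\section{Key estimates for critically bounded flows}\label{estimates}

In this section $u$ is an admissible flow satisfying \eqref{critical}, and all cylinders lie in its domain.

\subsection{Local regularity}

For $Q=Q_\rho(z)$ with spatial ball $B$, define
\begin{align*}
\cH(z,\rho)&=\rho^{-3}\int_Q|u|^2,&\cE(z,\rho)&=\rho^{-1}\sup_t\int_B|u|^2+\rho^{-1}\int_Q|\grad u|^2,\\
\cC(z,\rho)&=\rho^{-2}\int_Q|u|^3,&\cD(z,\rho)&=\rho^{-2}\int_Q|p-(p)_B|^{3/2},
\end{align*}
where $(p)_B$ is the spatial mean. We often omit $z$. For $0<\theta\le\frac12$,
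\begin{gather}
\cC\lesssim\cH^{1/4}\cE^{5/4}\le\cE^{3/2},\qquad\cC\lesssim A^{3/2}\cE^{3/4},\label{interp}\\
\cD(\theta\rho)\lesssim\theta^{-2}\cC(\rho)+\theta\cD(\rho),\label{Ddecay}\\
\cE(\theta\rho)\lesssim\theta^2\cH(\rho)+\theta^{-2}\big(\cC(\rho)+\cC(\rho)^{1/3}\cD(\rho)^{2/3}\big).\label{Edecay}
\end{gather}
To see this, take $\rho=1$ and $z=(0,0)$. The bounds \eqref{interp} follow from $\int\|u\|_3^3\,dt\le(\int\|u\|_2^6\,dt)^{1/4}(\int\|u\|_6^2\,dt)^{3/4}$ on $B$, Sobolev's inequality, and \eqref{morrey}. For \eqref{Ddecay} use \eqref{pressure} for $p_B$ and interior estimates for the harmonic function $p^B$. For \eqref{Edecay} test \eqref{lei} against
\[
\theta^2(\theta^2-t)^{-3/2}e^{-|x|^2/4(\theta^2-t)}
\]
times a cutoff that equals one on $Q_{1/2}$. The product is $\gtrsim\theta^{-1}$ on $Q_\theta$, its gradient is $O(\theta^{-2})$, and $\dd_t+\Delta$ applied to it is $O(\theta^2)$.

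\begin{lemma}\label{scaled}
On every cylinder, $\cE+\cC+\cD\le A^{O(1)}$.
\end{lemma}

\begin{proof}
Take $\rho=1$, fix $t$, and let $\cE_*=\sup_x\cE((t,x),1)$, which is finite. Test \eqref{lei} against a spatial cutoff supported in $B(x,2)$ and integrate from time $t-1$. The initial term is $O(A^2)$ by \eqref{morrey}. Use \eqref{pressure} with $B=B(x,4)$, cover by unit balls, and apply \eqref{interp}. This gives $\cE_*\lesssim A^3+A^{3/2}\cE_*^{3/4}$, so $\cE_*\lesssim A^6$. The same inequalities then bound $\cC$ and $\cD$.
\end{proof}

The next proposition is an $\epsilon$-regularity theorem in the style of \cite{ckn}. We include a proof because $F$ and $J$ are not the usual ones. The iteration is that of \cite{kukavica}, and the last step uses the potential estimate \eqref{duhamel} as in \cite{oleary}.

\begin{prop}\label{epsreg}
There is $C_1=C_1(q)$ such that for $0<\epsilon\le1$,
\[
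\cH(z,\rho)\le(\epsilon/A)^{C_1}\quad\Longrightarrow\quad\sum_{j=0}^2\rho^{1+j}|\grad^ju(z)|\le\epsilon.
\]
\end{prop}

\begin{proof}
Take $\rho=1$ and $z=(t,x)$. Let $z'\in Q_{1/4}(z)$. By \eqref{interp} and Lemma \ref{scaled}, $\cC(z',\frac12)\le A^{O(1)}\cH(z,1)^{1/4}$. We first choose $\rho_0=A^{-O(1)}$ small and then $C_1$ large. By \eqref{Ddecay} and \eqref{Edecay}, this makes $\cE(z',\rho_0)+\cD(z',\rho_0)$ smaller than any prescribed constant.

Put $Z=\cE+\theta^{-7}\cD^{4/3}$ at $z'$. From \eqref{interp}--\eqref{Edecay},
\[
Z(\theta\rho)\lesssim\theta^{4/3}Z(\rho)+\theta^{-10}\big(Z(\rho)^{3/2}+Z(\rho)^2\big).
\]
Fix $\theta$ small. Then $Z(\theta\rho)\le Z(\rho)$ whenever $Z(\rho)$ is small enough. So for any fixed $\epsilon_1>0$ we may assume that $\cH(z',\rho)\le\epsilon_1$ for all $\rho\le\rho_0$ and all $z'\in Q_{1/4}(z)$.

Apply \eqref{duhamel} at $z'$, starting a time $\rho_0^2$ earlier. Outside $Q_{\rho_0}(z')$ use \eqref{morrey}, and inside it use dyadic shells. For $\rho\le\rho_0$ we obtain
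\[
|u(z')|\lesssim A^2\rho_0^{-1}+\epsilon_1\rho^{-1}+\rho\sup_{Q_\rho(z')}|u|^2.
\]
Suppose $M=|u(z')|$ exceeds a large multiple of $A^2/\rho_0$, and take $\rho=\epsilon_1^{1/2}/M$. If $\epsilon_1$ is small, there must be a point of $Q_\rho(z')$ where $|u|\ge2M$. Starting in $Q_{1/8}(z)$ and repeating, we would get points of $Q_{1/4}(z)$ along which $u$ is unbounded. Hence $|u|\le A^{O(1)}$ on $Q_{1/8}(z)$.

Now use \eqref{pressure} with $B=B(x,\frac18)$ and $m$ large. Interior estimates for the heat equation, applied to \eqref{stress}, bound $\grad u$ in $L^m$ and $u$ in a parabolic H\"older space on a smaller cylinder. Then \eqref{vort} is a heat equation for $\omega$ with a bounded first order coefficient and a source in $L^{m/2}$. Interior $W^{2,1}_{m/2}$ estimates bound $\grad\omega$ in a H\"older space, and $-\Delta u=\curl\omega$ bounds $u(t)$ in some $C^{2,\alpha}$ near $x$. If we work on cylinders of radius $A^{-O(1)}$, where the coefficient has unit size after scaling, all these bounds are $A^{O(1)}$. Interpolating them with the smallness of $\cH(z,1)$ gives $|\grad^ju(z)|\le A^{O(1)}\cH(z,1)^c$ for $j\le2$ and some $c>0$. It remains to increase $C_1$.
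\end{proof}

\subsection{Epochs of regularity}

For the rest of the section $u$ is defined on $[-4,0]$.

\begin{prop}\label{epochs}
Let $I\subset[-3,0]$ be an interval with $|I|\le1$, let $B$ be a ball of radius $L\ge1$, and put $\Lambda=AL/|I|$. There is an interval $I'\subset I$ with $|I'|\ge\Lambda^{-O(1)}$ such that $|\grad^ju|\le\Lambda^{O(1)}$ on $I'\times B$ for $j\le2$.
\end{prop}

\begin{proof}
Cover $2B$ by unit balls. Lemma \ref{scaled} gives $\int_I\|u\|_{L^6(2B)}^2\,dt\le\Lambda^{O(1)}$. If $2\rho^2\le|I|$, some subinterval of length $2\rho^2$ carries at most $\Lambda^{O(1)}\rho^2$ of this integral. Let $I'$ be its later half. For $z\in I'\times B$, H\"older's inequality gives $\cH(z,\rho)\le\Lambda^{O(1)}\rho$. Take $\rho=\Lambda^{-O(1)}$ and apply Proposition \ref{epsreg}.
\end{proof}

\subsection{A half-space of regularity}

Call a point $(t,x)$ \emph{active} if $|u|+|\grad u|+|\grad^2u|>\frac1{10}$ there.

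\begin{prop}\label{halfspace}
Suppose there is an active point at time $0$. Then there are $s\in[1,2]$, $\delta\in[A^{-O(1)},\frac14]$, $x_*\in\R^3$, and an interval $I\subset[-s+\delta,0]$ with $A^{-O(1)}\le|I|\le1$, such that no point of $[-s,0]\times\{x_1>x_{*,1}+1\}$ is active, and
\begin{equation}\label{conc}
\int_{B(x_*,A^{O(1)})}|\omega(t)|^2\ge A^{-O(1)}\qquad\text{for all }t\in I.
\end{equation}
\end{prop}

\begin{proof}
Tile $\R^3$ by closed unit cubes. For $s\in[1,2]$, let $n(s)$ be the number of cubes that contain an active point at some time in $[-s,0]$. If $(t,x)$ is such a point, Proposition \ref{epsreg} and \eqref{morrey} give $\int_{-3}^0\int_{B(x,1)}r^{q-3}|u|^q\ge A^{-O(1)}$. So $1\le n(s)\le A^{O(1)}$ by \eqref{critical}. Since $n$ is monotone, there are $\delta=A^{-O(1)}$ and $s$ with $[s-3\delta,s]\subset[1,2]$ and $n(s)=n(s-3\delta)$. Among the cubes counted by $n(s)$, take one that is farthest in the $x_1$ direction. It contains an active point $z_*=(t_*,x_*)$ with $t_*\ge-s+3\delta$. This gives the inactive half-space.

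By Proposition \ref{epsreg}, $\cH(z_*,\sqrt\delta)\ge A^{-O(1)}$. Let $\phi_\epsilon$ be a radial mollifier supported in $B(0,\epsilon)$. For $\epsilon\le\frac12$, Lemma \ref{scaled} gives
\[
\int_{Q_{\sqrt\delta}(z_*)}|u-\phi_\epsilon*u|^2\le\epsilon^2A^{O(1)}.
\]
So for some $\epsilon=A^{-O(1)}$ we have $|\phi_\epsilon*u|\ge A^{-O(1)}$ at a point $(t',x')$ of this cylinder. By \eqref{morrey}, $|\phi_L*u|\lesssim A/L$, which is less than half as large for some $L=A^{O(1)}$. By Newton's theorem $\phi_\epsilon-\phi_L=-\Delta\varphi$ with $\varphi$ smooth and supported in $B(0,L)$. Thus
\[
m(t):=(\varphi*\curl\omega(t))(x')\qquad\text{satisfies}\qquad|m(t')|\ge A^{-O(1)}.
\]
We have $\dd_t\omega=\Delta\omega+\curl\div F$. Moving all derivatives onto $\varphi$ and using \eqref{morrey} gives $|m'(t)|\le A^{O(1)}$. Hence $|m|\ge A^{-O(1)}$ on an interval $I$ that ends at $t'$ and has length between $A^{-O(1)}$ and $\delta$. Moving the curl onto $\varphi$ and applying Cauchy-Schwarz gives \eqref{conc}.
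\end{proof}

\section{Carleman estimates}\label{carleman}

In this section $\mathcal L=\dd_t+\Delta$. We start from the following inequality.

\begin{lemma}[{\cite[Lemma 4.1]{tao}}]\label{general}
Let $v$ be smooth and compactly supported in $x$, let $g$ be smooth, and put $V=\dd_tg-\Delta g-|\grad g|^2$. Then
\[
\frac d{dt}\int\big(|\grad v|^2+\tfrac12V|v|^2\big)e^g\ge\int\big(\tfrac12(\mathcal LV)|v|^2+2D^2g(\grad v,\grad v)-\tfrac12|\mathcal Lv|^2\big)e^g.
\]
\end{lemma}

We deduce a quantitative form of backward uniqueness in a half-space. The multiplier $t^2$ and the Gaussian weight in the tangential variables come from \cite{ess}.

\begin{prop}[Backward uniqueness]\label{backward}
Let $1<T\le3$, $\delta>0$, and $R\ge100$. Let $w$ be smooth on $[1,T]\times\{x_1\ge-1\}$ and satisfy there
\[
|w|+|\grad w|\le1,\qquad|\mathcal Lw|\le\tfrac1{10}(|w|+|\grad w|),\qquad|w(1,x)|\le e^{-R^2}.
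\]
Then $\displaystyle\int_1^{T-\delta}\!\int_{B(2e_1,1)}|w|^2\lesssim R^3e^{-\delta R/288}$.
\end{prop}

\begin{proof}
Suppose $D^2g\ge-\frac1{2t}\mathrm{Id}$ and $\mathcal L(t^2V)\ge1$. Multiplying the energy in Lemma \ref{general} by $t^2$ and differentiating, we get
\[
\frac d{dt}\,t^2\!\int\big(|\grad v|^2+\tfrac12V|v|^2\big)e^g\ge\frac12\int\big(|v|^2+|\grad v|^2-9|\mathcal Lv|^2\big)e^g.
\]
Let $v=\psi w$, where $\psi(x)$ is a cutoff with derivatives $O(1)$, and write $W=|w|^2+|\grad w|^2$. Then $|\mathcal Lv|^2\le\frac1{25}(|v|^2+|\grad v|^2)+O(W1_{\supp\grad\psi})$. Therefore
\begin{equation}\label{weighted}
\iint_{\psi=1}We^g\lesssim\iint_{\supp\grad\psi}We^g+\int_{\supp\psi}(1+|V|)We^g\Big|_{t=T}+\int_{\supp\psi}|V||w|^2e^g\Big|_{t=1}.
\end{equation}
We use this twice. Put $\mu(t)=\frac1t-\frac1T\in[0,1]$.

First let $y_1=R$, let $\psi$ equal one on $B(y,R/2)$ and be supported in $B(y,R)$, and take
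\[
g=-\frac{|x-y|^2}{4t}+\frac{R^2}{16}\mu(t),\qquad\text{so that}\qquad t^2V=\frac{3t}2-\frac{R^2}{16}.
\]
We have $g\le0$ on $\supp\grad\psi$ and at $t=T$, and $g\le R^2/16$ at $t=1$. So \eqref{weighted} gives
\begin{equation}\label{gaussian}
\int_1^T\!\int_{B(y,2)}We^{R^2\mu/16}\lesssim R^3.
\end{equation}

Next let $\psi=\psi(x_1)$ equal one on $[0,R]$ and be supported in $[-1,R+1]$, and take
\[
g=-\frac{x_2^2+x_3^2}{4t}+\frac R{32}x_1\mu(t),\qquad\text{so that}\qquad t^2V=t-\frac R{32}x_1-\frac{R^2}{32^2}\Big(1-\frac tT\Big)^2.
\]
Again $\mathcal L(t^2V)\ge1$. Because of the Gaussian factor, a further cutoff in $(x_2,x_3)$ can be inserted and then removed, so \eqref{weighted} applies. The layer $-1\le x_1\le0$ contributes $O(1)$. On the layer $R\le x_1\le R+1$ we have $g\le-(x_2^2+x_3^2)/12+R^2\mu/16$. Summing \eqref{gaussian} over $y\in\{R\}\times\mathbb Z^2$ shows that this layer contributes $O(R^3)$. The terms at $t=1$ and $t=T$ are also $O(R^3)$. Finally, $g\ge\delta R/288-1$ on $[1,T-\delta]\times B(2e_1,1)$.
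\end{proof}

We also need Tao's unique continuation estimate.

\begin{prop}[{\cite[Proposition 4.3]{tao}}]\label{uniquecont}
There is an absolute constant $C_0$ with the following property. Let $\rho^2\ge4000T$, and let $v$ be smooth on $[0,T]\times B(0,\rho)$ with
\begin{equation}\label{diffineq}
|\mathcal Lv|\le(C_0T)^{-1}|v|+(C_0T)^{-1/2}|\grad v|.
\end{equation}
Put $W=T^{-1}|v|^2+|\grad v|^2$. Then for $0<\tau_1\le\tau_0\le10^{-4}T$,
\begin{align*}
\int_{\tau_0}^{2\tau_0}\!\int_{|x|\le\rho/2}We^{-\frac{|x|^2}{4t}}&\lesssim e^{-\frac{\rho^2}{500\tau_0}}\int_0^T\!\int_{|x|\le\rho}W\\
&\quad+\Big(\frac{\tau_0}{\tau_1}\Big)^{3/2}\Big(\frac{e\tau_0}{\tau_1}\Big)^{O(\rho^2/\tau_0)}\int_{|x|\le\rho}|v(0,x)|^2e^{-\frac{|x|^2}{4\tau_1}}.
\end{align*}
\end{prop}

\section{Construction of a slowly growing singularity}\label{construction}

In this section the implied constants are absolute, except in estimates for $X^q$ norms.

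\subsection{Changing frequency without vanishing}

Write $\mathbb T=\R/2\pi\mathbb Z$ and let $\langle\cdot\rangle$ be the mean over $\mathbb T$. The use of a Bessel zero below is borrowed from corrugation formulas in convex integration.

\begin{lemma}\label{loops}
There are an integer $\lambda\ge2$ and a smooth function $\Gamma:\R\times\mathbb T\to\mathbb C$ such that $\langle\Gamma(t,\cdot)\rangle=0$, $|\Gamma|\gtrsim1$, $|\dd_\theta\Gamma|\gtrsim1$, and
\[
\Gamma(t,\theta)=\Gamma(0,\theta)\quad(t\le0),\qquad\Gamma(t,\theta)=\lambda\Gamma(0,\lambda\theta)\quad(t\ge1).
\]
\end{lemma}

\begin{proof}
Let $\beta_0>0$ be a zero of the Bessel function $J_0(\beta)=\langle e^{i\beta\sin\theta}\rangle$. Choose smooth $\alpha,\beta:\R\to[0,\beta_0]$ with $\max(\alpha,\beta)=\beta_0$, such that $(\alpha,\beta)$ equals $(\beta_0,0)$ for $t\le0$ and $(0,\beta_0)$ for $t\ge1$. Put
\[
\phi(t,\theta)=\alpha(t)\sin\theta+\beta(t)\sin\lambda\theta.
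\]
As $\lambda\to\infty$, $\langle e^{i\phi}\rangle$ tends to $J_0(\alpha)J_0(\beta)=0$, uniformly in $t$. Fix $\lambda\ge2$ with $|\langle e^{i\phi}\rangle|\le\frac14$.

Let $f$ be the mean zero function with $\dd_\theta f=1-(\dd_\theta\phi)^2/\langle(\dd_\theta\phi)^2\rangle$. For $t\ge1$ we have $\phi(t,\theta)=\phi(0,\lambda\theta)$ and $f(t,\theta)=\lambda^{-1}f(0,\lambda\theta)$. Let $m(t)$ be smooth and monotone, equal to $1$ for $t\le0$ and to $\lambda$ for $t\ge1$. Choose $\epsilon>0$ with $\epsilon m|f|\le\frac18$, and set
\[
\tilde\Gamma=m(1+\epsilon mf)e^{i\phi},\qquad\Gamma=\tilde\Gamma-\langle\tilde\Gamma\rangle.
\]
Then $\Gamma$ has the stated form for $t\le0$ and $t\ge1$, and $|\Gamma|\ge m(\frac78-\frac38)\ge\frac12$. Moreover
\[
m^{-2}|\dd_\theta\Gamma|^2=(\epsilon m\,\dd_\theta f)^2+(1+\epsilon mf)^2(\dd_\theta\phi)^2.
\]
This never vanishes, since $\dd_\theta f=1$ wherever $\dd_\theta\phi=0$. By compactness it is bounded below.
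\end{proof}

\subsection{The stages}

Let $K_*\ge\lambda^2$ be a large absolute constant, and let $(K_j)_{j\ge0}$ be any sequence with
\begin{equation}\label{K}
K_j\ge K_*,\qquad|K_{j+1}-K_j|\le1.
\end{equation}
Put $k_j=\lambda^j$. Define times $t_0<t_1=0<t_2<\cdots$ by $t_{j+1}-t_j=K_jk_j^{-2}$. Let $I_j=[t_j,t_{j+1}]$ and $T_*=\lim t_j$. By \eqref{K}, $T_*-t_j\sim K_jk_j^{-2}$.

\begin{prop}\label{example}
There is an admissible flow on $[0,T_*)$, Schwartz in $x$, with $p=0$, $u\cdot\div F=\div J$, and $|\div F|\le|u||\grad u|$, such that for $j\ge1$ and $t\in I_j$,
\begin{equation}\label{examplebounds}
|u(t,0)|\ge\lambda^j,\qquad\|u(t)\|_{X^q}\lesssim K_j^{43}+\sum_{i\ge0}e^{-cK_i}.
\end{equation}
Here $3\le q<\infty$ is arbitrary and $c=c(q)>0$. As $t\uparrow T_*$, $u(t)$ converges in $L^2$ to a field whose $X^q$ norm is $O(\sum_ie^{-cK_i})$.
\end{prop}

The proof occupies the rest of the section. By the \emph{variables of stage $j$} we mean the rescaling in which $k_j$ becomes $1$ and $I_j$ becomes $[0,K]$, with $K=K_j$. Choose a smooth amplitude $a(t)$ and smooth lengths $\sigma(t),\ell(t),R(t)$ on $[t_0,T_*)$ such that on each $I_j$, in the variables of stage $j$,
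\begin{equation}\label{parameters}
\begin{gathered}
a\sim K^{30},\qquad\sigma\sim K^3,\qquad\ell\sim K^5,\qquad R\sim K^{10},\\
|\dot a|\lesssim a/K,\qquad|\dot\ell|\lesssim\ell/K,\qquad-\dot R\sim K^9.
\end{gathered}
\end{equation}
To obtain them, prescribe the values $K_j^{30}$, $K_j^3/k_j$, $K_j^5/k_j$, $K_j^{10}/k_j$ at $t_j$, interpolate linearly, and round off the corners. Let $B_t$ be the ball $B(0,R(t)+2\sigma(t))$.

\subsection{The carrier}

Identify horizontal vectors with complex numbers. For $t\in I_j$ define the shear flow
\[
U(t,x)=a(t)\,k_j\,\Gamma\big(k_j^2(t-t_j)-1,\;k_jx_3\big).
\]
By Lemma \ref{loops} it is smooth across the times $t_j$. Let $G(t,x_3)$ be the horizontal field with mean zero in $x_3$ such that $\curl G=(\dd_t-\Delta)U$. In the variables of stage $j$, both fields are $2\pi$-periodic, and
\begin{equation}\label{Ubounds}
|U|\sim a,\qquad|\curl U|=|\dd_3U|\sim a,\qquad|\dd_3^nG|\lesssim_na.
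\end{equation}
Also $\dd_tU=O(a/K)$ outside the time interval $[1,2]$.

Let $\varphi\ge0$ be a radial Gevrey bump of integral one, supported in $B(0,1)$, with $\|\dd_3^n\varphi\|_{L^1}\le(Cn^2)^n$ for $n\ge1$. Define
\[
\chi_t=1_{B(0,R(t))}*\sigma(t)^{-3}\varphi(\cdot/\sigma(t)).
\]
This cutoff is radial, equals one on $B(0,R-\sigma)$, and is supported in $B(0,R+\sigma)$. It satisfies $|\dd_3^n\chi_t|\le(Cn^2/\sigma)^n$. The carrier is
\begin{equation}\label{carrier}
u^c(t)=\int_{t_0}^te^{(t-s)\Delta}\curl(\chi_sG(s))\,ds.
\end{equation}
The ball $B_t$ shrinks faster than the effect of the cutoff can diffuse inward. This is the content of the next lemma.

\begin{lemma}\label{tracking}
Let $j\ge1$ and $t\in I_j$. In the variables of stage $j$, $|u^c-U|+|\grad(u^c-U)|\lesssim a/K$ on $B_t$.
\end{lemma}

\begin{proof}
By Duhamel's formula,
\[
U(t)-u^c(t)=e^{(t-t_0)\Delta}U(t_0)+\int_{t_0}^te^{(t-s)\Delta}\curl\big((1-\chi_s)G(s)\big)\,ds.
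\]
Since $U(t_0)$ has mean zero, the first term is $O(K_0^{30}e^{-K_0})=O(1)$ in $C^1$, in the variables of stage $0$ and hence in those of stage $j$. The source at time $s$ vanishes within distance
\[
d(s)=R(s)-\sigma(s)-R(t)-2\sigma(t)
\]
of $B_t$, when this is positive. In that case the heat kernel gains a factor $e^{-d(s)^2/8(t-s)}$.

For $s\in I_{j-1}\cup I_j$ the source is $O(a)$ in $C^1$. The times with $t-s\le K^{-5}$ contribute $O(aK^{-5})$. For the other times, \eqref{parameters} gives $d(s)\gtrsim K^9(t-s)$, so they contribute $O(a\int_0^\infty e^{-cK^{18}\tau}d\tau)=O(aK^{-18})$.

For $s\in I_i$ with $i\le j-2$, use the variables of stage $i$. There $d(s)\gtrsim K_i^{10}$ and $t-s\lesssim K_i$. So $I_i$ contributes $O(K_i^{31}e^{-cK_i^{19}})=O(1)$ in $C^1$. In the variables of stage $j$ this becomes $O(k_i/k_j)$, and the sum over $i$ is $O(1)$.
\end{proof}

Next we show that little of each stage survives the following one.

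\begin{lemma}\label{waste}
Let $s\in I_i$ and $t\ge s$. In the variables of stage $i$,
\[
\|e^{(t-s)\Delta}\curl(\chi_sG(s))\|_{X^q}\lesssim K^{40}.
\]
If $t\ge t_{i+2}$, the right-hand side can be replaced by $e^{-cK}$.
\end{lemma}

\begin{proof}
A function bounded by $M$ and supported in $B_s$ has $X^q$ norm $O(MR)$. With \eqref{heat} and \eqref{Ubounds} this gives the first bound.

If $t\ge t_{i+2}$, then $\tau=(t-s)/2\gtrsim K$. Let $N=\lfloor c_1K\rfloor$ with $c_1=c_1(q)$ small, and write $G=\dd_3^NH$ with $H$ periodic of mean zero. All frequencies of $G$ are nonzero integers, so $|H|\lesssim a$ uniformly in $N$. By the Leibniz rule,
\[
\chi_sG=\sum_{n=0}^N(-1)^n\binom Nn\dd_3^{N-n}\big(H\,\dd_3^n\chi_s\big).
\]
For $n\le N$ we have $|\dd_3^n\chi_s|\le4^{-n}$, because $\sigma\sim K^3$. For $1\le m\le N$, write $e^{\tau\Delta}\dd_3^m=(e^{\tau\Delta/m}\dd_3)^m$. By \eqref{heat} its norm on $X^q$ is at most $(Cm/\tau)^{m/2}\le4^{-m}$. Hence
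\[
\|e^{\tau\Delta}(\chi_sG)\|_{X^q}\lesssim aR\,2^N4^{-N}.
\]
Applying $e^{\tau\Delta}\curl$ and \eqref{heat} finishes the proof.
\end{proof}

\subsection{The reservoir}

The power needed to sustain the carrier is
\[
P(t)=\int u^c\cdot\curl(\chi_tG)\,dx,\qquad t\ge0.
\]
Work in the variables of stage $j\ge1$. We have $\curl(\chi_tG)=\chi_t(\dd_t-\Delta)U+\grad\chi_t\times G$, with $\int\chi_t\sim K^{30}$ and $\int|\grad\chi_t|\lesssim K^{20}$. By Lemma \ref{tracking} and \eqref{Ubounds}, $|P|\lesssim a^2K^{30}$. Outside the time interval $[1,2]$, an integration by parts gives more precisely
\[
P=\int\chi_t|\dd_3U|^2+O(a^2K^{29})\sim a^2K^{30}.
\]
So in the original variables $\int_{I_j}P\,dt\sim K_j^{91}/k_j$, and the negative part of $P$ contributes only $O(K_j^{90}/k_j)$.

Fix a nonzero $\zeta\in C_c^\infty(B(0,\frac12))$ that is odd in $x_1$ and even in $x_2$. Define
\[
\Psi(t,x)=\kappa(t)\,\zeta\Big(\frac{x_1}{\ell(t)},\frac{x_2}{R(t)},\frac{x_3}{R(t)}\Big)e_2,\qquad W=\curl\Psi,
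\]
where $\kappa>0$ is chosen so that $\|W(t)\|_{L^2}=1$. In the variables of stage $j$, $\kappa\sim\ell^{1/2}/R\sim K^{-15/2}$, $|\dot\kappa|\lesssim\kappa/K$, and $\|\grad W\|_{L^2}^2\lesssim K^{-10}$. The reservoir is $v=b(t)W$, where
\begin{equation}\label{b}
b(t)^2=2\int_t^{T_*}P(s)\exp\Big(2\int_t^s\|\grad W(s')\|_{L^2}^2\,ds'\Big)\,ds.
\end{equation}
Over the stage $I_i$ the exponential changes by a factor $1+O(K_i^{-9})$, and $K_{i+1}/K_i=1+O(K_i^{-1})$. Since $k_{i+1}\ge2k_i$ and $K_*$ is large, the contributions of successive stages to \eqref{b} decay geometrically. For $t\in I_j$ the stages after $I_j$ contribute $\sim K_j^{91}/k_j$. The rest of $I_j$ contributes at most $O(K_j^{91}/k_j)$ and at least $-O(K_j^{90}/k_j)$. Hence $b$ is smooth and positive, with $b^2\sim K_j^{91}/k_j$. Differentiating \eqref{b},
\begin{equation}\label{balance}
\int v\cdot(\dd_t-\Delta)v\,dx=\frac12\frac d{dt}b^2+b^2\|\grad W\|_{L^2}^2=-P.
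\end{equation}

In the variables of stage $j$ we thus have $b\sim aK^{31/2}$, $|\dot b|\lesssim b/K$, and $b\kappa\sim aK^8$. The field $v$ is supported in $B(0,R/2)$, has $v_2=0$, and satisfies
\begin{equation}\label{vbounds}
|v_3|\lesssim aK^3,\qquad|v_1|+|\grad v|\lesssim aK^{-2}.
\end{equation}
So the reservoir is much faster than the carrier, but it is almost vertical and has little vorticity. For this reason it cannot cancel the carrier.

\subsection{Verification of the inequalities}

Set $u=u^c+v$ and $p=0$ on $[0,T_*)$. This is a classical pair, $u$ is divergence-free and Schwartz in $x$, and
\[
\dd_tu-\Delta u=\curl\Xi,\qquad\Xi=\chi_tG+(\dd_t-\Delta)(b\Psi).
\]
Let $F_{il}=\sum_m\varepsilon_{ilm}\Xi_m$, so that $\div F=\curl\Xi$. The field $\Xi$ is compactly supported in the interior of $B_t$.

Consider parity under $(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)$. The potential $\chi_tG$ is horizontal with even components, and $\Psi$ is horizontal with odd components. So $u^c$ and $(\dd_t-\Delta)u^c$ have even horizontal and odd vertical components, while $v$ and $(\dd_t-\Delta)v$ have the opposite parities. The cross terms in $\int u\cdot\div F$ therefore vanish, and \eqref{balance} gives
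\[
\int u\cdot\div F\,dx=P-P=0.
\]
Bogovskii's formula on the ball $B_t$ (see \cite[Section III.3]{galdi}) now gives a smooth $J$ supported in $B_t$ with $\div J=u\cdot\div F$. Its kernel is $O(|x-y|^{-2})$, so $|J|\lesssim R\sup|u\cdot\div F|$.

Outside $B_t$ the fields $F$, $J$, and $\dd_t\omega-\Delta\omega$ vanish, so there is nothing to check. On $B_t$, use the variables of stage $j$. By Lemma \ref{tracking}, \eqref{Ubounds}, and \eqref{vbounds}, the horizontal part of $u$ is $U+O(a/K)$ and $\grad u=\grad U+O(a/K)$. Thus
\[
a\lesssim|u|\lesssim aK^3,\qquad|\grad u|\gtrsim a,\qquad|\omega|\gtrsim a.
\]
On the other hand $|\grad^n\Xi|\lesssim aK^7$ for $n\le2$, so
\[
|F|+|\div F|+|\dd_t\omega-\Delta\omega|\lesssim aK^7,\qquad|J|\lesssim a^2K^{20}.
\]
Since $a\sim K^{30}$ and $K_*$ is large, \eqref{stress}--\eqref{vort} and $|\div F|\le|u||\grad u|$ all hold. We also get $|u(t,0)|\ge k_j$ in the original variables.

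The $X^q$ norm is scale-invariant, so each piece of $u$ may be measured in its own variables. For $t\in I_j$, \eqref{vbounds} gives $\|v\|_{X^q}\lesssim K_j^{43}$. By Lemma \ref{waste}, the stages $j-1$ and $j$ contribute $O(K_j^{41})$ to \eqref{carrier}, and a stage $i\le j-2$ contributes $O(K_ie^{-cK_i})$. This proves \eqref{examplebounds}, after decreasing $c$.

Finally $\|v(t)\|_{L^2}=b(t)\to0$, and $\int_{I_i}\|\curl(\chi_sG)\|_{L^2}\,ds\le K_i^{O(1)}k_i^{-1/2}$ is summable. So $u(t)$ converges in $L^2$ to the integral \eqref{carrier} with $t=T_*$. Lemma \ref{waste} bounds the $X^q$ norm of this limit. The proof of Proposition \ref{example} is complete.\qed

\section{Proof of Theorems \ref{regtheorem} and \ref{blowuptheorem}}\label{theorems}

The upper bounds come from the following estimate at a single scale.

\begin{prop}\label{main}
There is $\eta=\exp(-A^{O(1)})$ with the following property. If $u$ is an admissible flow on $[-4,0]$ that satisfies \eqref{critical} and has an active point at time $0$, then
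\[
\int_{\{\eta\le|u(0,x)|\le1\}}r^{q-3}|u(0,x)|^q\,dx\ge\eta.
\]
\end{prop}

\begin{proof}
Let $s,\delta,x_*,I$ be given by Proposition \ref{halfspace}, and put $y=x_*+6e_1$. Choose $L$ with $A\le L\le A^{O(1)}$ so that $B(y,L)$ contains the ball in \eqref{conc}. Let $I'\subset I$ be the interval given by Proposition \ref{epochs} for the ball $B(y,100L)$. For $t'$ in the later half of $I'$, put $v(t,x)=\omega(t'-t,y+x)$. By \eqref{vort}, $v$ satisfies \eqref{diffineq} on $[0,T]\times B(0,100L)$ for some $T=A^{-O(1)}\le|I'|/2$.

Apply Proposition \ref{uniquecont} with $\rho=100L$ and $\tau_0=10^{-4}T$. By \eqref{conc} the left-hand side is at least $A^{-O(1)}e^{-L^2/4\tau_0}$. The first term on the right is at most $A^{O(1)}e^{-20L^2/\tau_0}$ and can be absorbed. Hence for every $\tau_1\le\tau_0$,
\[
\int_{|x|\le100L}|\omega(t',y+x)|^2e^{-|x|^2/4\tau_1}\,dx\ge\tau_1^{A^{O(1)}}.
\]
The region $|x|\ge1$ contributes at most $A^{O(1)}e^{-1/4\tau_1}$, which is negligible if $\tau_1$ is a large negative power of $A$. Integrating in $t'$,
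\[
\int_{-s+\delta}^0\int_{B(y,1)}|\omega|^2\ge\exp(-A^{O(1)}).
\]

Now consider $w(t,x)=\omega(1-t,x_*+4e_1+x)$ on $[1,1+s]\times\{x_1\ge-1\}$. This region corresponds to inactive points, so the first two hypotheses of Proposition \ref{backward} hold. The last display contradicts its conclusion when $R$ is a large power of $A$. So the third hypothesis fails. That is, there is a point $y'$ with $y_1'\ge x_{*,1}+3$ and $|\omega(0,y')|\ge\eta_1$, where $\eta_1=\exp(-A^{O(1)})$.

On $B(y',1)$ we have $|u(0)|+|\grad u(0)|+|\grad^2u(0)|\le\frac1{10}$. By Taylor's theorem, $|u(0)|\gtrsim\eta_1^2$ at some point within $\eta_1/10$ of $y'$, and hence on a ball of radius $\sim\eta_1^2$ inside $B(y',1)$. By \eqref{morrey}, the integral of $r^{q-3}|u(0)|^q$ over this ball is at least $\eta_1^{O(1)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{regtheorem}]
Suppose $|\grad^ju(t_0,x_0)|=M^{j+1}$ for some $j\le2$. If $M^{-1}\le\rho\le\frac12t_0^{1/2}$, the flow $\rho u(t_0+\rho^2t,\rho x)$ is defined on $[-4,0]$ and has an active point at time $0$. By Proposition \ref{main}, the set $\{\eta\le\rho|u(t_0)|\le1\}$ carries at least $\eta$ of the integral $\int r^{q-3}|u(t_0)|^q\le A^q$. These sets are disjoint when $\rho$ runs through a geometric progression of ratio $2/\eta$. So the progression has at most $A^q/\eta$ terms in the stated range, and
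\[
Mt_0^{1/2}\le2(2/\eta)^{A^q/\eta}\le\exp\exp(A^{O(1)}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowuptheorem}(i)]
By \eqref{duhamel} and a continuity argument, $u$ stays bounded for a time $\gtrsim\|u(t)\|_{L^\infty}^{-2}$ after $t$. Blowup therefore forces $\|u(t)\|_{L^\infty}\gtrsim(T_*-t)^{-1/2}$. Suppose $\|u(t)\|_{X^q}\le C(\log\log\frac1{T_*-t})^c$ on some interval $[T_1,T_*)$. Apply the upper bound in Theorem \ref{regtheorem} on $[T_1,t]$. If $c$ is small, it gives $\|u(t)\|_{L^\infty}=o((T_*-t)^{-1/2})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowuptheorem}(ii)]
Let $j_1<j_2<\cdots$ be positive integers, and apply Proposition \ref{example} with
\[
K_j=K_*+\min\Big(\log^2(1+j),\ \inf_{n\ge1}\big(n+|j-j_n|\big)\Big).
\]
This sequence satisfies \eqref{K}. For every $c>0$,
\[
\sum_je^{-cK_j}\le\sum_je^{-c\log^2(1+j)}+\sum_n\sum_je^{-c(n+|j-j_n|)}<\infty.
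\]
So the flow blows up at $T_*$, its limit at $T_*$ lies in every $X^q$, and
\begin{equation}\label{final}
\|u(t)\|_{X^q}\lesssim K_j^{43}\lesssim\log^{86}(2+j)\qquad\text{for }t\in I_j.
\end{equation}
On $I_j$ we have $T_*-t\lesssim K_j\lambda^{-2j}$, so $j\lesssim\log\frac1{T_*-t}$ for large $j$. This proves the bound on the limit superior.

Next, $K_{j_n}\le K_*+n$. Thus $\|u(t_{j_n})\|_{X^q}\lesssim n^{43}$ and $T_*-t_{j_n}\lesssim n\lambda^{-2j_n}$, with constants that do not depend on the sequence $(j_n)$. Choose each $j_n$ so large that this forces $h(T_*-t_{j_n})\ge e^n$. Then the limit inferior is zero.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{regtheorem}]
Restrict the flow just constructed to $[0,t_j]$. By \eqref{final} it satisfies \eqref{critical} as long as $C(q)\log^{86}(2+j)\le A$. For large $A$ we may therefore take $j\ge2\exp(A^{1/100})$. Since $t_j\ge t_2\ge1$, \eqref{examplebounds} gives
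\[
t_j^{1/2}\|u(t_j)\|_{L^\infty}\ge2^j\ge\exp\exp(A^{1/100}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bp} T. Barker and C. Prange. Quantitative regularity for the Navier-Stokes equations via spatial concentration. \emph{Comm. Math. Phys.} 385 (2021), 717--792.

\bibitem{ckn} L. Caffarelli, R. Kohn, and L. Nirenberg. Partial regularity of suitable weak solutions of the Navier-Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{ess} L. Escauriaza, G. Seregin, and V. \v Sver\'ak. $L_{3,\infty}$-solutions of Navier-Stokes equations and backward uniqueness. \emph{Russian Math. Surveys} 58 (2003), 211--250.

\bibitem{galdi} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}. Second edition, Springer, 2011.

\bibitem{kukavica} I. Kukavica. On partial regularity for the Navier-Stokes equations. \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 717--728.

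\bibitem{kx} I. Kukavica and Q. Xu. Quantitative parabolic decay with bounded drift. arXiv:2610.02685.

\bibitem{lr} Z. Lei and X. Ren. A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing. arXiv:2611.41379.

\bibitem{lm} Q. Liu and C. Meng. Double-exponential quantitative regularity for the three-dimensional Navier-Stokes equations. arXiv:2612.50868.

\bibitem{meshkov} V. Z. Meshkov. On the possible rate of decay at infinity of solutions of second order partial differential equations. \emph{Math. USSR-Sb.} 72 (1992), 343--361.

\bibitem{oleary} M. O'Leary. Conditions for the local boundedness of solutions of the Navier-Stokes system in three dimensions. \emph{Comm. Partial Differential Equations} 28 (2003), 617--636.

\bibitem{op} W. S. O\.za\'nski and S. Palasek. Quantitative control of solutions to the axisymmetric Navier-Stokes equations in terms of the weak $L^3$ norm. \emph{Ann. PDE} 9 (2023).

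\bibitem{palasek} S. Palasek. Improved quantitative regularity for the Navier-Stokes equations in a scale of critical spaces. \emph{Arch. Ration. Mech. Anal.} 242 (2021), 1479--1531.

\bibitem{scheffer} V. Scheffer. A solution to the Navier-Stokes inequality with an internal singularity. \emph{Comm. Math. Phys.} 101 (1985), 47--85.

\bibitem{seregin} G. Seregin. A certain necessary condition of potential blow up for Navier-Stokes equations. \emph{Comm. Math. Phys.} 312 (2012), 833--845.

\bibitem{taoavg} T. Tao. Finite time blowup for an averaged three-dimensional Navier-Stokes equation. \emph{J. Amer. Math. Soc.} 29 (2016), 601--674.

\bibitem{tao} T. Tao. Quantitative bounds for critically bounded solutions to the Navier-Stokes equations. \emph{Proc. Sympos. Pure Math.} 104 (2021), 149--193. arXiv:1908.04958.

\end{thebibliography}

\end{document}
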